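\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oone}{\mathcal{O}(1)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\blkdiag}{blkdiag}

\title{A Short Proof of the Generalized Degrees of Freedom Bounds for the $K$-user Symmetric MIMO Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohapatra and Murthy bounded the generalized degrees of freedom (GDOF) of the $K$-user symmetric Gaussian interference channel with $M$ antennas per transmitter and $N$ per receiver. They showed that the Han-Kobayashi (HK) scheme is optimal at every interference level when $\frac NM<K\le\frac NM+1$. A short, self-contained proof of these results is given. One noisy copy of each input is used to assign a common rate to an arbitrary code. In the above range, the code then obeys the same two linear inequalities that govern HK decoding, so the inner and outer bounds agree before either is evaluated. One converse replaces the three original outer bounds, and concavity replaces the case analysis of the inner bound. Neither argument separates weak, moderate and strong interference. For larger $K$, the same arguments recover the original bounds and, in some cases, improve the outer bound.
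\end{abstract}

\section{Introduction}
The generalized degrees of freedom (GDOF) of Etkin, Tse and Wang \cite{etw} describe how the capacity of an interference channel (IC) grows when the ratio $\alpha=\log\text{INR}/\log\text{SNR}$ is held fixed. They are known for two users with multiple antennas \cite{pbt,kv}. With more users, two techniques compete. The Han-Kobayashi (HK) scheme \cite{hk} has every receiver decode a common part of every message. Interference alignment (IA) \cite{cj,gjdof,gmk} confines the interference to a small subspace.

Mohapatra and Murthy \cite{mm} studied the symmetric multiple input multiple output (MIMO) IC with $K$ users, $M$ antennas per transmitter and $N$ per receiver. Their main result consists of an outer bound \cite[Thm.~4]{mm}, an inner bound \cite[Thms.~6--12]{mm}, and the fact that the two meet when $\frac NM<K\le\frac NM+1$ \cite[Cor.~1]{mm}. In that range, the per user GDOF is
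\begin{equation}\label{eq:main}
d(\alpha)=\begin{cases}
M(1-\alpha)+\frac{(N-M)\alpha}{K-1}, & 0\le\alpha\le\frac12,\\
M\alpha+\frac{(N-M)(1-\alpha)}{K-1}, & \frac12\le\alpha\le\frac{K}{2K-1},\\
M(1-\alpha)+\frac{N\alpha}{K}, & \frac{K}{2K-1}\le\alpha\le1,\\
\min\big\{M,\frac{N+(K-1)M(\alpha-1)}{K}\big\}, & \alpha\ge1.
\end{cases}
\end{equation}
Their converse derives three bounds from three kinds of side information, expands each in several regimes, and compares the results. Their HK analysis treats three ranges of $\alpha$ and two ranges of $K$, with further cases for the subsets of users.

The closest related arguments descend from the deterministic model of El Gamal and Costa \cite{egc}, in which the entropy of the interference acts as a common rate. Telatar and Tse \cite{tt} extended that converse to noisy two-user channels by means of an independent copy of the interference. Gou and Jafar \cite{gjsimo} solved a three-user deterministic model and proved \eqref{eq:main} for $M=1$; the third outer bound of \cite{mm} follows their procedure. Bae, Lee and Kang \cite{blk} treated three MIMO users with unequal cross links. Kiamari and Avestimehr \cite{ka} solved the symmetric injective $K$-user deterministic model. These multiuser results are obtained by eliminating the common rates from the HK region and then finding a converse for each remaining inequality. Davoodi and Jafar \cite{dj} proved that the HK value is optimal for every $K$ when the transmitters know the channel only to finite precision. Their converse does not cover the perfect channel knowledge assumed in \cite{mm}.

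In this paper, the common rate is kept in the converse. The noisy copy is borrowed from \cite{etw,tt}, but it is taken of the input itself and involves no channel matrix. It therefore defines one number per user that serves at all receivers. Averaging over the users leaves two unknowns, the mean rate and the mean common rate, so no side information has to be arranged for entropies to cancel. The contributions are as follows:
\begin{enumerate}
\item One converse (Theorem~\ref{th:outer}) gives all the GDOF outer bounds of \cite{mm}, for all $K$, $M$, $N$ and $\alpha$, and is sometimes strictly tighter.
\item The HK inner bound (Theorem~\ref{th:hk}) is obtained for all parameters by checking two concave functions at the ends of an interval.
\item Formula \eqref{eq:main} follows because the two theorems produce the same expression (Corollary~\ref{cor:tight}).
\end{enumerate}
Beyond elementary information inequalities, only the coding theorem for the multiple access channel (MAC) is used. No result of \cite{mm} is assumed.

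As for notation, $[k]=\{1,\dots,k\}$, $a^+=\max\{a,0\}$, and $|\mb A|$ is the determinant of $\mb A$. The sequence $\mb x(1),\dots,\mb x(n)$ is written $\mb x^n$, and $\mb x_\cA$ stacks the vectors $\mb x_i$, $i\in\cA$. A \emph{white noise} is an i.i.d.\ $\mathcal{CN}(\mb 0,\mb I)$ sequence independent of the inputs and of all other noises.

Section~\ref{sec:prelim} gives the model and two standard estimates. Sections~\ref{sec:outer} and~\ref{sec:inner} state the bounds, and Section~\ref{sec:disc} matches them with those of \cite{mm}. The proof of \eqref{eq:main} occupies Appendices~\ref{app:lemma}--\ref{app:hk}. The remaining appendices cover time-varying channels and the finite-SNR bounds of \cite{mm}.

\section{Preliminaries}\label{sec:prelim}
\subsection{System Model}
There are $K\ge2$ users with independent messages. Receiver $i$ observes
\begin{equation}
\mb y_i=\sqrt{\rho}\,\mb H_{ii}\mb x_i+\sqrt{\rho^\alpha}\sum_{j\ne i}\mb H_{ij}\mb x_j+\mb z_i,
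\end{equation}
where $\rho\ge1$, $\alpha\ge0$, $\mb z_i$ is a white noise, and each $\mb x_j\in\mathbb C^M$ has average power at most $1$. The matrices $\mb H_{ij}\in\mathbb C^{N\times M}$ are drawn from a joint density and are known to all nodes. They are constant unless stated otherwise, and the results hold almost surely. In the \emph{time-varying} model they have finite second moments and are redrawn independently at each channel use, the whole sequence being known to all nodes.

\subsection{Generalized Degrees of Freedom (GDOF)}
With $C_\Sigma$ denoting the sum capacity, the per user GDOF is
\[
d(\alpha)=\lim_{\rho\to\infty}\frac{C_\Sigma(\rho,\alpha)}{K\log\rho}.
\]
Outer bounds are proved for the upper limit and inner bounds for the lower limit. A term $\oone$ is bounded uniformly in $\rho$, the block length and the code.

\subsection{Counting Dimensions}
Both parts of the following lemma are standard; see \cite{pbt} for (a) and \cite{thomas} for the principle behind (b).
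\begin{lemma}\label{lem}
(a) For fixed matrices $\mb A,\mb B$ and $a,b\ge0$,
\begin{multline*}
\log|\mb I+\rho^a\mb A\mb A^H+\rho^b\mb B\mb B^H|\\
=\big(\min\{a,b\}\rank[\mb A\ \mb B]+(a-b)^+\rank\mb A+(b-a)^+\rank\mb B\big)\log\rho+\oone.
\end{multline*}
(b) Let $\mb y=\mb A\mb x+\mb z$ and $\mb v=\mb B\mb x+\mb w$, where $\mb z,\mb w$ are white noises and $\frac1n\sum_\tau\Cov\mb x(\tau)\preceq\mb P$. Then
\begin{equation}\label{eq:gauss}
\tfrac1n I(\mb x^n;\mb y^n|\mb v^n)\le\log\big|\mb I+\mb A\mb P^{1/2}(\mb I+\mb P^{1/2}\mb B^H\mb B\mb P^{1/2})^{-1}\mb P^{1/2}\mb A^H\big|.
\end{equation}
The choice $\mb B=\mb 0$ gives the unconditional bound.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lemma}.
\end{IEEEproof}

Throughout, $m=\min\{M,N\}$, $\beta=\min\{\alpha,1\}$ and $p=m(1-\beta)$. For real $t,a\ge0$, define
\begin{equation}\label{eq:F}
F(t,a)=\min\{a,\alpha\}\min\{N,(t+1)M\}+(a-\alpha)^+m+(\alpha-a)^+\min\{N,tM\}.
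\end{equation}
By Lemma~\ref{lem}(a), this counts the dimensions seen by a receiver that hears its own transmitter at power $\rho^a$ and $t$ others at power $\rho^\alpha$. The function $F$ is concave and nondecreasing in $t$, and $F(0,a)=ma$.

Both bounds come from the following inequalities in a total GDOF $d$ and a common GDOF $c$:
\begin{equation}\label{eq:sys}
d+tc\le F(t,1),\qquad d+(t-1)c\le F(t,1-\beta).
\end{equation}
For $t\ge1$, the largest $d$ that satisfies them at both $0$ and $t$, with $c=d-p$, is
\begin{equation}\label{eq:Phi}
\Phi(t)=\min\left\{m,\ \frac{F(t,1)+tp}{t+1},\ \frac{F(t,1-\beta)+(t-1)p}{t}\right\}.
\end{equation}

An explicit form is needed only to read off the results. Let $M\le N\le(t+1)M$ and $r=\min\{N,tM\}$. Then $F(t,a)$ equals $N\alpha+M(a-\alpha)$ for $a\ge\alpha$ and $Na+r(\alpha-a)$ for $a\le\alpha$. Hence
\begin{equation}\label{eq:explicit}
\Phi(t)=\begin{cases}
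M(1-\alpha)+\frac{(N-M)\alpha}{t}, & 0\le\alpha\le\frac12,\\
M(1-\alpha)+\min\big\{\frac{N\alpha}{t+1},\frac{(N-M)(1-\alpha)+r(2\alpha-1)}{t}\big\}, & \frac12\le\alpha\le1,\\
\min\big\{M,\frac{N+r(\alpha-1)}{t+1}\big\}, & \alpha\ge1.
\end{cases}
\end{equation}
For $\alpha\le1$, the omitted terms are redundant because $\frac{N-M}{t}\le\frac N{t+1}\le M$. For $\alpha\ge1$, the omitted term $r\alpha/t$ is at least $M$ if $r=tM$, and at least $\frac{N\alpha}{t+1}$ if $r=N$.

\section{Outer Bound}\label{sec:outer}
As in \cite{gmk,mm}, two disjoint groups of $L_1$ and $L_2$ users are considered. The proof shows that every code satisfies \eqref{eq:sys} at $t=L_2/L_1$, up to a penalty that vanishes when the first group has enough antennas to resolve the second. For \eqref{eq:main}, it is enough to take $L_1=1$, $L_2=K-1$ and $\gamma=\beta$ below.

\begin{theorem}\label{th:outer}
Let $L_1,L_2$ be positive integers with $L_1+L_2\le K$, and let $0\le\gamma\le\beta$. Put $t=L_2/L_1$ and $e=(tM-N)^+\gamma$. Then $d(\alpha)\le m$, and
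\begin{align}
(t+1)\,d(\alpha)&\le F(t,1)+tm(1-\gamma)+e,\label{eq:o1}\\
t\,d(\alpha)&\le F(t,1-\gamma)+(t-1)m(1-\gamma)+e\qquad\text{if }t\ge1.\label{eq:o2}
\end{align}
In particular, $d(\alpha)\le\Phi(t)$ if $1\le t\le\frac NM$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{corollary}\label{cor:large}
If $M\le N$ and $K\ge\frac{M+N}{\gcd(M,N)}$, then
\begin{equation}\label{eq:large}
d(\alpha)\le\begin{cases}
M-M^2\max\big\{\frac{\alpha}{M+N},\frac{\min\{\alpha,1-\alpha\}}{N}\big\}, & 0\le\alpha\le1,\\
\min\big\{M,\frac{MN\alpha}{M+N}\big\}, & \alpha\ge1.
\end{cases}
\end{equation}
\end{corollary}
\begin{IEEEproof}
Take $(L_1,L_2)=(M,N)/\gcd(M,N)$ and put $t=\frac NM$ in \eqref{eq:explicit}.
\end{IEEEproof}

\section{Inner Bound}\label{sec:inner}
\subsection{Han-Kobayashi (HK) Scheme}
The scheme is that of \cite{etw,gjsimo,mm}, in which private signals reach the other receivers at the noise level. Its decoding conditions are exactly \eqref{eq:sys} for $t=0,\dots,K-1$, and by concavity only the two extreme values of $t$ matter.
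\begin{theorem}\label{th:hk}
For all $K$, $M$, $N$ and $\alpha$, the HK scheme achieves $d(\alpha)\ge\Phi(K-1)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:hk}.
\end{IEEEproof}

\subsection{Combination with Interference Alignment (IA)}
For time-varying channels, \cite{mm} combines the HK scheme with the IA bound $\frac{M\kappa}{\kappa+1}$, $\kappa=\lfloor N/M\rfloor$, quoted from \cite{gjdof}. This is at most $\frac{MN}{M+N}$, a value due to Ghasemi, Motahari and Khandani \cite{gmk}; see \cite{wgj} for its time-varying form. A short proof using the subspaces of Cadambe and Jafar \cite{cj} is included for completeness.
\begin{theorem}\label{th:tv}
In the time-varying model, Theorems~\ref{th:outer} and~\ref{th:hk} remain valid, and
\[
d(\alpha)\ge\max\Big\{\Phi(K-1),\frac{MN}{M+N}\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:tv}.
\end{IEEEproof}

\subsection{Tightness of the Outer Bound}
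\begin{corollary}\label{cor:tight}
If $\frac NM<K\le\frac NM+1$, then $d(\alpha)=\Phi(K-1)$ for every $\alpha$; that is, \eqref{eq:main} holds. If $M=N$ and $\alpha\le\frac12$, then $d(\alpha)=M(1-\alpha)$ for every $K$, and treating interference as noise is optimal.
\end{corollary}
\begin{IEEEproof}
In the first case $1\le K-1\le\frac NM$, so Theorem~\ref{th:outer} with $t=K-1$ meets Theorem~\ref{th:hk}. Putting $r=(K-1)M$ in \eqref{eq:explicit} gives \eqref{eq:main}, the two middle pieces crossing at $\alpha=\frac K{2K-1}$. In the second case $\Phi(1)=\Phi(K-1)=p$, so the bounds meet and no common message is sent.
\end{IEEEproof}

\section{Discussion on the Bounds}\label{sec:disc}
\subsection{Comparison with Existing Results}
The other GDOF statements of \cite{mm} follow by substitution. Here $r=\min\{N,tM\}$, as before.
\begin{enumerate}
\item \emph{Combined outer bound.} Part 2 of \cite[Thm.~4]{mm} is the converse half of \eqref{eq:main}. The hypotheses of Part 1 imply that of Corollary~\ref{cor:large}, and for $\alpha\ge1$ the two bounds are identical. For $\alpha\le1$, Part 1 is the minimum of $M-\frac{M^2\alpha}{M+N}$ and $p+\delta$, where $\delta=N\alpha-M\min\{\alpha,1-\alpha\}\ge0$. The bound \eqref{eq:large} is the same minimum with $\delta$ replaced by $\frac MN\delta$. It is therefore never larger, and it is strictly smaller when $M<N$ and $0<\alpha<\frac{M+N}{M+2N}$. (For integer $\frac NM$, this improvement also follows by applying \eqref{eq:main} to subsets of $\frac NM+1$ users.)

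\item \emph{First outer bound.} In each of the four cases of \cite[Lemma~1]{mm}, the expression being minimized equals
\[
\frac{F(t,1)+tp+\beta\min\{tm,(tM-N)^+\}}{t+1},\qquad t=\frac{L_2}{L_1},
\]
or $m$ if a group is empty. If the inner minimum is $tm$, this is at least $m$. Otherwise it is the bound \eqref{eq:o1} with $\gamma=\beta$.

\item \emph{Second and third outer bounds.} For $M\le N$, \cite[Lemma~2]{mm} reads $d(\alpha)\le F(K-1,1-\alpha)$, which follows from \eqref{eq:o2} with $t=1$, $\gamma=\alpha$. For $M>N$, it reads $d(\alpha)\le N(1-\gamma)+\min\{N,M-N\}\gamma$ with $\gamma=\min\{\alpha,1-\alpha\}$. This is \eqref{eq:o2} with $t=1$, combined with $d(\alpha)\le N$. Finally, \cite[Lemma~3]{mm} is \eqref{eq:o2} with $t=K-1$, $\gamma=\alpha$.

\item \emph{Inner bounds.} Let $M\le N<KM$ and $t=K-1$. The three lines of \eqref{eq:explicit} are Theorems 8, 7 and 6 of \cite{mm}, whose two ranges of $K$ correspond to $r=(K-1)M$ and $r=N$. Theorems 9--12 of \cite{mm} list the linear pieces of $\max\{\Phi(K-1),\frac{M\kappa}{\kappa+1}\}$, so they follow from Theorem~\ref{th:tv}. By Lemma~\ref{lem}(a), treating interference as noise achieves $F(t,1)-F(t,0)=M-(M+r-N)\beta$, which gives \cite[Thm.~5]{mm}.
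\end{enumerate}

\subsection{Numerical Example}
Let $K=5$, $M=2$, $N=3$ and $\alpha=\frac12$. The outer bound of \cite{mm} is $\frac32$, whereas Theorem~\ref{th:outer} with $t=\frac32$ gives $\frac43$. The HK scheme achieves $\frac98$, and IA achieves $\frac65$ in the time-varying model. As in \cite{mm}, a gap remains in general when $K>\frac NM+1$.

\subsection{Further Remarks}
In \cite{mm}, the GDOF outer bounds are reached through three finite-SNR bounds. These are not needed here, but they too have short proofs.

Let $\mb y_i=\sum_j\mb H_{ij}\mb x_j+\mb z_i$, with arbitrary matrices and numbers of antennas, and with time-averaged input covariances at most $\mb P_j$. Put $\mb s_{i,\cB}=\sum_{j\in\cB}\mb H_{ij}\mb x_j+\mb z_i$. Write $\Gamma(\mb y|\mb v)$ for the right side of \eqref{eq:gauss} with $\mb P=\blkdiag(\mb P_1,\dots,\mb P_K)$, and $\Gamma(\mb y)$ when there is no conditioning.
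\begin{proposition}\label{prop}
For disjoint sets of users $\cA,\cB$ and for $i\ne j$, achievable rates satisfy
\begin{align}
\sum_{k\in\cA\cup\cB}R_k&\le\Gamma\big((\mb s_{k,\cB\cup\{k\}})_{k\in\cA}\big)+\Gamma\big((\mb s_{k,\{k\}})_{k\in\cB}\,\big|\,(\mb s_{k,\cB})_{k\in\cA}\big),\label{eq:f1}\\
R_i+R_j&\le\Gamma(\mb y_i|\mb s_{j,\{i\}})+\Gamma(\mb y_j|\mb s_{i,\{j\}}),\label{eq:f2}\\
R_1+2\sum_{k=2}^{K-1}R_k+R_K&\le\Delta+\Delta'.\label{eq:f3}
\end{align}
Here $\Delta=\Gamma(\mb y_K|\mb s_{1,\{K\}})+\sum_{k=2}^{K-1}\Gamma(\mb y_k|\mb s_{K,[k]},\mb s_{1,[K]\setminus[k]})$, and $\Delta'$ is obtained from $\Delta$ by exchanging users $1$ and $K$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:prop}.
\end{IEEEproof}
Written out, \eqref{eq:f1} and \eqref{eq:f3} give Theorems 1 and 3 of \cite{mm}. The sum of \eqref{eq:f2} over the pairs $(i,i+1)$ gives \cite[Thm.~2]{mm}. The side information in this proposition is that of \cite{mm,gjsimo}.

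\section{Conclusion}
The GDOF bounds of Mohapatra and Murthy were reduced to two linear inequalities in a total rate and a common rate. The HK scheme achieves $\Phi(K-1)$, and no code exceeds $\Phi(t)$ for any ratio $t\in[1,\frac NM]$ of group sizes. When $(K-1)M\le N$, the ratio $t=K-1$ is allowed, and this is the reason the HK scheme is optimal.

\appendices
\section{Proof of Lemma~\ref{lem}}\label{app:lemma}
(a) Assume $a\ge b$. By the Cauchy-Binet formula, the determinant is the sum of the squared moduli of all square minors of $[\rho^{a/2}\mb A\ \ \rho^{b/2}\mb B]$, including the empty minor $1$. A minor with $k$ columns from $\mb A$ and $l$ from $\mb B$ contributes a constant times $\rho^{(a-b)k+b(k+l)}$. If it is nonzero, then $k\le\rank\mb A$ and $k+l\le\rank[\mb A\ \mb B]$. Extending a column basis of $\mb A$ to one of $[\mb A\ \mb B]$ gives a nonzero minor with equality in both.

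(b) Let $\mb L=\mb P\mb B^H(\mb I+\mb B\mb P\mb B^H)^{-1}$ and $\mb u=\mb y-\mb A\mb L\mb v=\mb A(\mb I-\mb L\mb B)\mb x-\mb A\mb L\mb w+\mb z$. Since Gaussian vectors maximize entropy for a given covariance,
\begin{equation}\label{eq:letter}
I(\mb x^n;\mb y^n|\mb v^n)=h(\mb u^n|\mb v^n)-h(\mb z^n)\le\sum_{\tau=1}^n\log|\Cov\mb u(\tau)|.
\end{equation}
The time average of $\Cov\mb u(\tau)$ is at most $\mb I+\mb A\mb E\mb A^H$, where
\[
\mb E=(\mb I-\mb L\mb B)\mb P(\mb I-\mb L\mb B)^H+\mb L\mb L^H=\mb P-\mb L\mb B\mb P=\mb P^{1/2}(\mb I+\mb P^{1/2}\mb B^H\mb B\mb P^{1/2})^{-1}\mb P^{1/2}.
\]
The claim follows because $\log|\cdot|$ is concave and increasing.

\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}
Consider reliable codes of length $n$ and rates $R_1,\dots,R_K$. The superscript $n$ is omitted, as are the terms from Fano's inequality that vanish as $n\to\infty$. The inputs are independent with power at most $1$, so Lemma~\ref{lem}(b) applies with $\mb P=\mb I$. With new white noises $\mb w_j$, define
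\[
\mb v_j=\sqrt{\rho^\gamma}\,\mb x_j+\mb w_j,\qquad J_j=\tfrac1n I(\mb x_j;\mb v_j).
\]
The number $J_j$ plays the role of the common rate of user $j$. Write $R_\cA$ and $J_\cA$ for sums over a set $\cA$. By independence, $nJ_\cA=I(\mb x_\cA;\mb v_\cA)$.

Let $\cA,\cB$ be disjoint sets of $L_1$ and $L_2$ users, where $L_2=0$ is also allowed. Put $\mb D=\blkdiag(\mb H_{ii})_{i\in\cA}$, $\mb G=(\mb H_{ij})_{i\in\cA,j\in\cB}$, $\mb x=(\mb x_\cA,\mb x_\cB)$ and
\[
\mb s=\sqrt{\rho^\alpha}\,\mb G\mb x_\cB+\mb z_\cA,\qquad\bar{\mb y}=\sqrt\rho\,\mb D\mb x_\cA+\mb s.
\]
For $i\in\cA$, the output $\mb y_i$ is the block $\bar{\mb y}_i$ plus interference independent of $(\mb x_i,\bar{\mb y}_i)$. Fano's inequality and the independence of the inputs therefore give
\begin{equation}\label{eq:fano}
nR_\cA\le\sum_{i\in\cA}I(\mb x_i;\bar{\mb y}_i)\le I(\mb x_\cA;\bar{\mb y})=I(\mb x;\bar{\mb y})-I(\mb x_\cB;\mb s).
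\end{equation}

The chain rule and Lemma~\ref{lem}(b) give three estimates for the terms on the right:
\begin{align}
I(\mb x;\bar{\mb y})&\le n\log|\mb I+\rho\mb D\mb D^H+\rho^\alpha\mb G\mb G^H|,\label{eq:e1}\\
I(\mb x;\bar{\mb y})-nJ_\cA\le I(\mb x;\bar{\mb y}|\mb v_\cA)&\le n\log|\mb I+\rho^{1-\gamma}\mb D\mb D^H+\rho^\alpha\mb G\mb G^H|,\label{eq:e2}\\
nJ_\cB-I(\mb x_\cB;\mb s)\le I(\mb x_\cB;\mb v_\cB|\mb s)&\le n\log|\mb I+\rho^\gamma(\mb I+\rho^\alpha\mb G^H\mb G)^{-1}|.\label{eq:e3}
\end{align}
In \eqref{eq:e2}, the factor $\rho/(1+\rho^\gamma)$ was bounded by $\rho^{1-\gamma}$.

The ranks of $\mb D$, $\mb G$ and $[\mb D\ \mb G]$ are bounded by their numbers of rows and columns. By Lemma~\ref{lem}(a), the log-determinants in \eqref{eq:e1} and \eqref{eq:e2} are thus at most $L_1F(t,1)\log\rho+\oone$ and $L_1F(t,1-\gamma)\log\rho+\oone$. The log-determinant in \eqref{eq:e3} is the sum of $\log\big(1+\frac{\rho^\gamma}{1+\rho^\alpha\lambda}\big)$ over the eigenvalues $\lambda$ of $\mb G^H\mb G$. A positive eigenvalue contributes $\oone$, since $\gamma\le\alpha$. Almost surely $\mb G$ has full rank, so $(L_2M-L_1N)^+$ eigenvalues vanish and the sum is $L_1e\log\rho+\oone$.

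Add \eqref{eq:fano} and \eqref{eq:e3} to each of \eqref{eq:e1} and \eqref{eq:e2}. Average over all pairs $(\cA,\cB)$ of the given sizes, and divide by $nL_1$. The means $R=\frac1K\sum_iR_i$ and $J=\frac1K\sum_iJ_i$ then satisfy
\begin{align}
R+tJ&\le\big(F(t,1)+e\big)\log\rho+\oone,\label{eq:a1}\\
R+(t-1)J&\le\big(F(t,1-\gamma)+e\big)\log\rho+\oone.\label{eq:a2}
\end{align}
For $L_2=0$, these read $R\le m\log\rho+\oone$ and
\begin{equation}\label{eq:a0}
R-J\le m(1-\gamma)\log\rho+\oone.
\end{equation}
Adding $t$ times \eqref{eq:a0} to \eqref{eq:a1} removes $J$. So does adding $t-1$ times \eqref{eq:a0} to \eqref{eq:a2}, when $t\ge1$. Letting $n\to\infty$ and then $\rho\to\infty$ gives $d(\alpha)\le m$, \eqref{eq:o1} and \eqref{eq:o2}. The last claim of the theorem is the case $\gamma=\beta$, $e=0$.

\section{Proof of Theorem~\ref{th:hk}}\label{app:hk}
User $j$ sends $\mb x_j=(\mb u_j+\rho^{-\alpha/2}\mb u_j')/\sqrt{2M}$. The common codeword $\mb u_j$ and the private codeword $\mb u_j'$ come from independent i.i.d.\ $\mathcal{CN}(\mb0,\mb I)$ codebooks of rates $R_c$ and $R_p$. Receiver $i$ decodes all the common messages and then its own private message.

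By the MAC coding theorem \cite[Ch.~4]{egk}, independent random codebooks are decodable if the total rate of each nonempty set of them is less than the mutual information between that set and the output, given the remaining ones. A message of rate zero needs no decoding.

The other users' private signals and $\mb z_i$ together form a Gaussian noise whose covariance $\mb\Sigma\succeq\mb I$ does not depend on $\rho$. For a set $\cS$ of $t$ users other than $i$, let
\[
\Lambda_\cS(a)=\log\Big|\mb\Sigma+\frac{\rho^a}{2M}\mb H_{ii}\mb H_{ii}^H+\frac{\rho^\alpha}{2M}\sum_{j\in\cS}\mb H_{ij}\mb H_{ij}^H\Big|-\log|\mb\Sigma|.
\]
Decoding succeeds if $R_p<\Lambda_\emptyset(1-\alpha)$ and, for every $\cS$,
\begin{align*}
(t+1)R_c&<\Lambda_\cS(1)-\Lambda_\emptyset(1-\alpha),\\
tR_c&<\Lambda_\cS(1-\alpha)-\Lambda_\emptyset(1-\alpha)\qquad(t\ge1).
\end{align*}
These are the conditions for the sets $\cS\cup\{i\}$ and $\cS$. In the first, the power $\rho+\rho^{1-\alpha}$ has been lowered to $\rho$.

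Almost surely all the ranks involved are full, and whitening does not change them. Hence Lemma~\ref{lem}(a) gives $\Lambda_\cS(a)=F(t,a^+)\log\rho+\oone$, because a bounded term inside the determinant only affects the $\oone$. Also $(1-\alpha)^+=1-\beta$ and $F(0,1-\beta)=p$. A private GDOF $p$ and a common GDOF $c\ge0$ are therefore achievable whenever $d=p+c$ and $c$ satisfy \eqref{eq:sys} for $t=0,\dots,K-1$.

The left sides of \eqref{eq:sys} are affine in $t$ and the right sides are concave, so it suffices to check $t=0$ and $t=K-1$. By the definition of $\Phi$, both hold for $d=\Phi(K-1)$. Finally $c=d-p\ge0$, since $F(t,a)\ge ma\ge p$ for $a\ge1-\beta$.

\section{Proof of Theorem~\ref{th:tv}}\label{app:tv}
\emph{Theorems~\ref{th:outer} and~\ref{th:hk}:} Condition all mutual informations on the channel sequence $\mb H^n$, given which the inputs are still independent. In \eqref{eq:letter}, use $\mb P=\pi_\tau\mb I$ at time $\tau$, where $\pi_\tau=1+\mathbb E[\|\mb x(\tau)\|^2\,|\,\mb H^n]$. Then
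\[
\Cov\mb u(\tau)\preceq\pi_\tau\big(\mb I+\mb A(\mb I+\mb B^H\mb B)^{-1}\mb A^H\big).
\]
By Jensen's inequality, the mean of $\log\pi_\tau$ over time and channels is at most $\log(1+K)$. Thus \eqref{eq:e1}--\eqref{eq:e3} hold with each log-determinant replaced by its expectation plus $\oone$. The decoding conditions of Appendix~\ref{app:hk} also hold with expectations.

For $\rho\ge2$, each of these log-determinants, divided by $\log\rho$, is dominated by a constant times the integrable function $1+\log(1+\|\mb H\|^2)$. By dominated convergence, both proofs apply with $o(\log\rho)$ in place of $\oone$.

\emph{Alignment:} Let $\mb g(\tau)$ list the $Q=K(K-1)MN$ cross coefficients at time $\tau$. For a multiple $\ell$ of $N$, put $q=\ell^Q$, $q'=(\ell+1)^Q$ and $T=q'+Mq/N$. Let $V\subseteq\mathbb C^T$ consist of the sequences $(f(\mb g(\tau)))_{\tau\le T}$, where $f$ is a polynomial of degree less than $\ell$ in each variable. Define $V'$ in the same way with $\ell+1$ in place of $\ell$.

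A square matrix of distinct monomials evaluated at distinct times is almost surely invertible, since different permutations contribute different monomials to its determinant. Hence $\dim V=q$, an element of $V$ with $q$ zero entries is zero, and an element of $V'$ with $q'$ zero entries is zero.

Let every transmit antenna send an element of $V$. The interference at every receive antenna then lies in $V'$. Fix a user, and let $h_{ab}\in\mathbb C^T$ be the sequence of gains from its transmit antenna $b$ to its receive antenna $a$. With entrywise products, consider the map
\[
V^M\to(\mathbb C^T/V')^N,\qquad(\xi_b)_{b\le M}\mapsto\Big(\sum_bh_{ab}\xi_b\Big)_{a\le N}.
\]
This map is almost surely injective. Indeed, for fixed cross coefficients its minors are polynomials in the $h_{ab}$, so one injective example suffices. Choose $\max\{M,N\}$ disjoint sets $E_k$ of $q/N$ time slots, indexed modulo $\max\{M,N\}$, and let $h_{ab}$ be the indicator of $E_{a+b}$. For an element of the kernel, each $\sum_bh_{ab}\xi_b$ lies in $V'$ and has at least $q'$ zero entries, so it is zero. Thus $\xi_b$ vanishes on $E_{a+b}$ for every $a$. These are $q$ slots, so $\xi_b=0$.

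After projecting out $V'$, each user has an interference-free channel of rank $Mq$ per $T$ slots. White Gaussian inputs on $V$ achieve a GDOF of at least $Mq/T$, by Fatou's lemma. This tends to $\frac{MN}{M+N}$ as $\ell\to\infty$.

\section{Proof of Proposition~\ref{prop}}\label{app:prop}
The conventions of Appendix~\ref{app:outer} are kept, with the powers of $\rho$ absorbed into the matrices. For $\mb y'=(\mb s_{k,\{k\}})_{k\in\cB}$, Fano's inequality gives
\[
nR_\cB\le I(\mb x_\cB;\mb y')\le I(\mb x_\cB;\mb s)+n\Gamma(\mb y'|\mb s).
\]
Adding \eqref{eq:fano} and using $I(\mb x;\bar{\mb y})\le n\Gamma(\bar{\mb y})$ proves \eqref{eq:f1}.

Let $\sigma_i(\cB)=\frac1nI(\mb x_\cB;\mb s_{i,\cB})$. For $k\in\cB$, the chain rule gives $\sigma_i(\cB)-\sigma_i(\cB\setminus\{k\})=\frac1nI(\mb x_k;\mb s_{i,\cB})\ge0$. For $i\ne j$,
\begin{equation}\label{eq:pair}
R_i+\sigma_i([K]\setminus\{i\})\le\tfrac1nI(\mb x_{[K]};\mb y_i)\le\sigma_j(\{i\})+\Gamma(\mb y_i|\mb s_{j,\{i\}}).
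\end{equation}
Since $\sigma_i([K]\setminus\{i\})\ge\sigma_i(\{j\})$, adding \eqref{eq:pair} for $(i,j)$ and $(j,i)$ proves \eqref{eq:f2}.

For $1<k<K$, give receiver $k$ the signals $\mb s_{K,[k]}$ and $\mb s_{1,[K]\setminus[k]}$. The second is independent of $(\mb x_k,\mb s_{K,[k]})$, so
\[
R_k\le\sigma_K([k])-\sigma_K([k-1])+\Gamma(\mb y_k|\mb s_{K,[k]},\mb s_{1,[K]\setminus[k]}).
\]
Summing over $k$ and adding \eqref{eq:pair} for $(i,j)=(K,1)$ gives $R_2+\dots+R_K\le\sigma_1(\{K\})-\sigma_K(\{1\})+\Delta$. Adding the same inequality with users $1$ and $K$ exchanged proves \eqref{eq:f3}.

\begin{thebibliography}{99}
\bibitem{etw} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
\bibitem{pbt} P. A. Parker, D. W. Bliss, and V. Tarokh, ``On the degrees-of-freedom of the MIMO interference channel,'' in \emph{Proc. CISS}, 2008.
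\bibitem{kv} S. Karmakar and M. K. Varanasi, ``The generalized degrees of freedom region of the MIMO interference channel,'' arXiv:1103.2560, 2011.
\bibitem{hk} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.
\bibitem{cj} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
\bibitem{gjdof} T. Gou and S. A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO interference channel,'' arXiv:0809.0099, 2008.
\bibitem{gmk} A. Ghasemi, A. S. Motahari, and A. K. Khandani, ``Interference alignment for the $K$ user MIMO interference channel,'' arXiv:0909.4604, 2009.
\bibitem{mm} P. Mohapatra and C. R. Murthy, ``On the generalized degrees of freedom of the $K$-user symmetric MIMO Gaussian interference channel,'' arXiv:1105.5306, 2011. Statement numbers refer to this version. See also the two journal papers by the same authors, \emph{IEEE Trans. Commun.}, vol.~61, no.~1, pp.~176--186 and 187--196, 2013.
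\bibitem{egc} A. El Gamal and M. H. M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~2, 1982.
\bibitem{tt} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007, pp.~2871--2874.
\bibitem{gjsimo} T. Gou and S. A. Jafar, ``Capacity of a class of symmetric SIMO Gaussian interference channels within $\mathcal O(1)$,'' arXiv:0905.1745, 2009.
\bibitem{blk} J. H. Bae, J. Lee, and I. Kang, ``The GDOF of 3-user MIMO Gaussian interference channel,'' arXiv:1207.5010, 2012.
\bibitem{ka} M. Kiamari and A. S. Avestimehr, ``Capacity region of the symmetric injective $K$-user deterministic interference channel,'' arXiv:1705.00412, 2017.
\bibitem{dj} A. Gholami Davoodi and S. A. Jafar, ``$K$-user symmetric $M\times N$ MIMO interference channel under finite precision CSIT: A GDoF perspective,'' arXiv:1711.00044, 2017.
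\bibitem{thomas} J. A. Thomas, ``Feedback can at most double Gaussian multiple access channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~5, 1987.
\bibitem{wgj} C. Wang, T. Gou, and S. A. Jafar, ``Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel,'' arXiv:1109.4350, 2011.
\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}
\end{document}
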